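# Heisenberg scaling of an atomic bright soliton interferometer under repeated splitting and re-collision

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze an atomic bright soliton that is split and recombined by a narrow barrier in a one-dimensional harmonic trap, starting from the full $N$-atom Schrödinger equation. Phase diffusion between the two fragments has been regarded as a limitation of this interferometer. We prove that, for sufficiently fast collisions, it can instead produce Heisenberg scaling. If the attraction is doubled at the splitting, three collisions and a parity measurement give a phase uncertainty below $1.63/N$ at large $N$. This improves to $1.16/N$ for odd $N$ and a tuned nonlinearity. With four collisions, the relative atom number alone gives an uncertainty below $2/N$, without single-atom resolution. All internal excitations of the solitons are included.

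## 1. Introduction

Attractively interacting atoms in a waveguide bind into bright solitons, which travel without spreading [1]. This makes them natural carriers for guided atom interferometry. A soliton interferometer has been operated with Bragg pulses [2], and solitons have been split and recombined on a narrow optical barrier [3].

Martin and Ruostekoski [4] examined the quantum noise of the barrier interferometer using truncated Wigner simulations. They found that the nonlinearity steepens the fringes but amplifies the atom number noise even more. In their examples the phase uncertainty was five to seven times the standard quantum limit $1/\sqrt N$, and stronger fluctuations fragmented the condensate. Related limitations were found in [5]. Haine [6] traced the loss of sensitivity to phase diffusion and proposed a third beam-splitter to undo it. Multimode effects reduced the benefit, and little was gained when the beam-splitter was a barrier. He left open whether non-classical soliton states can enhance an interferometer in spite of phase diffusion.

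The Heisenberg limit $1/N$ has been predicted for a soliton that is too slow to break up and therefore scatters as one particle [7, 8]. The rigorous theory of that regime requires the kinetic energy of the whole soliton to lie below the binding energy of one atom. At a fixed soliton width, the separation of the arms then shrinks as $N^{-1/2}$, which cancels the quantum gain in the measurement of a uniform force. Fringes above this energy threshold have been found numerically for five and six atoms [9]. Heisenberg-limited accuracy has also been discussed for weakly coupled solitons in a double well [10], and strong spin-squeezing has been reported in simulations of a ring interferometer without a barrier [11].

Here we prove Heisenberg scaling for a fast soliton that does break up, with no upper limit on the separation of the arms. The sequences adapt known ideas for collective spins: one-axis twisting [12], its large Fisher information and cat states [13], parity detection of path-symmetric states [14], and echo readout [15]. Our contribution is to show that they work for solitons, although a two-mode description of the split state fails even as $N\to\infty$. We identify a subspace of soliton pairs on which the twisting becomes exact. We then show that it decouples from all other states, and calculate that it receives just over three quarters of the probability. The remaining quarter cannot cancel the signal, whatever its dynamics.

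## 2. Soliton interferometer

We set $\hbar$, the atomic mass and the trap frequency to one. The Hamiltonian is

$$
H=\sum_{j=1}^N\left[\frac{p_j^2+x_j^2}{2}+v\,\delta(x_j)\right]-c(t)\sum_{i<j}\delta(x_i-x_j). \tag{1}
$$

The atoms are prepared without the barrier, in their internal ground state at the coupling $c_0=U/N$. Here $U>0$ is the magnitude of the nonlinearity of [4]. The centre of mass may be in any mixture of states with oscillator energy at most $N^2$.

The cloud is displaced to $x=-v$ and released at $t=-\pi/2$. Its fragments follow the orbits $\pm q(t)$, with $q(t)=v\sin t$, and meet the barrier at $t=0,\pi,2\pi,\dots$. The barrier strength in (1) gives equal splitting at the speed $v$. We denote the atom numbers on the sides of $\pm q(t)$ by $N_\pm$.

We call the interval between two collisions a leg. At its midpoint a phase is imprinted by the operator $e^{-i\beta N_+}$. The coupling changes only at the collision times; sudden changes of the coupling have been applied to solitons experimentally [16]. The atoms are counted at the turning point after the last collision. We consider two schemes for measuring a phase $\phi$, specified by the values of $(c,\beta)$:

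| Scheme | Leg 1 | Leg 2 | Leg 3 | Observable |
|---|---|---|---|---|
| A | $(2c_0,\ \pi/2)$ | $(2c_0,\ \pi/2+\phi)$ | none | $(-1)^{N_-}$ |
| B | $(2c_0,\ \pi/2+\gamma)$ | $(0,\ \pi+\phi)$ | $(2c_0,\ -\pi/2+\gamma)$ | $(N_+-N_-)/N$ |

Here $\gamma=0$ for odd $N$ and $\gamma=-\pi/2$ for even $N$. Doubling the coupling gives each half of the cloud the mean-field profile of a soliton. Such a matched pair was taken as the initial condition in [6].

As in [4], the phase uncertainty $\Delta\phi$ is the standard deviation of the observable divided by the slope of its mean $S(\phi)$. Both observables are bounded by one, so

$$
\Delta\phi\le \frac{\sqrt{1-S^2}}{|dS/d\phi|}. \tag{2}
$$

All limits below refer to $N\to\infty$ with

$$
U^2/\sqrt N\to\infty,\qquad U^2\le N,\qquad v/N^6\to\infty. \tag{3}
$$

The results involve a constant $f\simeq0.753$, given exactly in (22). For scheme A, at $\phi=\theta/N$ with any fixed $0<\theta<\pi$, we show that

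$$
\limsup N\Delta\phi\le\frac{\theta}{\sin\theta}\times
\begin{cases}
\sqrt{2/f}\simeq1.629, & U^2\le N/2,\\[2pt]
\sqrt{1/f}\simeq1.152, & U^2=N,\ N\text{ odd}.
\end{cases} \tag{4}
$$

For scheme B, with $U^2=N$ and at $\phi=\pi/2N$, we show that

$$
\limsup N\Delta\phi\le\frac1{2f-1}<2. \tag{5}
$$

No state or measurement can give $N\Delta\phi<1$ [17], so these bounds are optimal to within a factor of two. Throughout, $C$ denotes constants independent of $N$, $U$, $v$ and the imprinted phases.

## 3. Barrier dynamics

In mean-field theory a fast soliton is split as if the dynamics were linear [18]. We need a many-body version of this statement, with an error bound.

We introduce a two-arm model in which each atom has a coordinate $\xi$ and an arm label $\sigma=\pm$. The labels form a collective spin $\mathbf J$, with $J_z=(N_+-N_-)/2$. The state $\Psi(t)$ starts as the undisplaced initial state with all atoms in the arm $+$, and evolves under

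$$
H_{\rm arm}=\sum_j\frac{p_j^2+\xi_j^2}{2}-c(t)\sum_{i<j}\delta_{\sigma_i\sigma_j}\delta(\xi_i-\xi_j). \tag{6}
$$

A collision acts as $B=e^{-i\pi J_x/2}$ and an imprint as $Z(\beta)=e^{-i\beta J_z}$. All spatial modes are retained. One-atom states are mapped to the laboratory frame by

$$
I_t(\varphi_+,\varphi_-)=D_t\varphi_++\Pi D_t\varphi_-,\qquad
(D_t\varphi)(x)=e^{i\dot q(x-q/2)}\varphi(x-q),
$$

where $\Pi$ is the reflection $x\to-x$.

Let $\tau=v^{-5/6}$ and $\ell=v\tau/2$. Let $\chi$ be a fixed smooth function of $|\boldsymbol\xi|/\ell$, where $\boldsymbol\xi=(\xi_1,\dots,\xi_N)$, which falls from one at $|\boldsymbol\xi|\le\ell/2$ to zero at $|\boldsymbol\xi|\ge\ell$. We show that at the time of detection, up to a global phase,

$$
\|\Psi_{\rm exact}-I_t^{\otimes N}\chi\Psi\|\le CNv^{-1/6}. \tag{7}
$$

### 3.1. Motion between the collisions

The untrapped ground-state energy is $-c^2N(N^2-1)/24$ [19]. Applying this at the coupling $2c$ gives

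$$
c\sum_{i<j}\delta(x_i-x_j)\le\frac14\sum_jp_j^2+\frac{c^2N^3}{12}. \tag{8}
$$

By (3), $c^2N^3\le4N^2$. The initial energy is at most $CN^2$, and the finitely many spin rotations and changes of $c$ leave the kinetic and trap energies unchanged. Energy conservation between these events, (8) and Bose symmetry therefore give, at all times,

$$
\|\nabla\Psi\|+\||\boldsymbol\xi|\Psi\|+\||H_{\rm arm}|^{1/2}\Psi\|\le CN,\qquad \|\partial_j\Psi\|\le C\sqrt N. \tag{9}
$$

At times farther than $\tau$ from a collision we have $|q|>\ell$. The two arms of $I_t^{\otimes N}\chi\Psi$ then touch neither each other nor the barrier. Displacement along a classical orbit is an exact symmetry of a harmonic trap. This function therefore solves the Schrödinger equation of (1), apart from a source of norm

$$
\|\nabla\chi\cdot\nabla\Psi+\tfrac12(\nabla^2\chi)\Psi\|\le CN/\ell.
$$

The initial error $\|(1-\chi)\Psi\|$ has the same bound, and the imprints act exactly as $Z(\beta)$. Since $\ell=v^{1/6}/2$, these errors are within (7).

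### 3.2. A single collision

It suffices to treat $-\tau\le t\le\tau$, as the other collisions follow by reflection. We first omit the trap and the interactions and consider one atom.

Let $\varphi$ be supported in $|\xi|\le\ell$, with $\|\varphi\|_{H^1}^2=\|\varphi\|^2+\|\varphi'\|^2$ finite. The incident wave $u=D_{-\tau}\varphi$ vanishes for $x>0$. After a time $s$ it becomes [18]

$$
u_s(x)+[r(p)u_s](|x|),\qquad u_s=e^{-isp^2/2}u,\qquad r(p)=\frac{v}{ip-v}. \tag{10}
$$

Indeed, (10) satisfies the jump condition at the barrier, and $r(p)u$ vanishes for $x>0$. Since $|r|\le1$ and $\|(p-v\cos\tau)u_s\|=\|\varphi'\|$, the function (10) is bounded pointwise by $2\|\varphi\|_{H^1}$.

At $s=2\tau$ we replace $u_s$ by $D_\tau\varphi$ and $r(p)$ by $r(v)=-(1+i)/2$. In units of $\|\varphi\|_{H^1}$, the errors are $O(\sqrt\tau)$ from dispersion, $O(v^2\tau^3)$ from the curvature of the orbit, and $O(1/v+\tau^2)$ from $|r'|\le1/v$. The largest is $O(v^{-5/12})$. The resulting matrix on the arm label is

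$$
1+r(v)+r(v)\sigma_x=e^{-i\pi/4}e^{-i\pi\sigma_x/4}.
$$

The exact and approximate one-atom maps are both isometries, so we can replace one by the other for each atom in turn. By (9), the collision acts as $B$ on $\chi\Psi(-\tau)$ with an error $CN^{3/2}v^{-5/12}$.

We now restore the trap and the interactions. Let $F$ and $F_0$ be the solutions with and without them, both equal to $I_{-\tau}^{\otimes N}\chi\Psi(-\tau)$ at $t=-\tau$. Their energies are at most $CNv^2$. By (8) and symmetry, $\|\partial_jF\|\le Cv$ throughout the collision. Integrating $d\|x_jF\|/dt\le\|\partial_jF\|$ gives $\|x_jF\|\le Cv\tau$. The same bounds hold for $F_0$. For the contact terms,

$$
\langle F|\delta(x_i-x_j)|F\rangle\le\|\partial_iF\|\le Cv,\qquad
\langle F_0|\delta(x_i-x_j)|F_0\rangle\le CN.
$$

The second estimate uses the pointwise bound on (10) in the variable $x_i$, unitarity in the other variables, and (9). Differentiating $\langle F|F_0\rangle$ and applying the Cauchy–Schwarz inequality to each term, we obtain

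$$
\|F(\tau)-F_0(\tau)\|^2\le C\tau\left(c_0N^2\sqrt{vN}+Nv^2\tau^2\right)\le CN^2v^{-1/3}.
$$

Finally, (9) gives $\|\Psi(\tau)-B\Psi(-\tau)\|\le CN\sqrt\tau$. Each of these errors is at most $CNv^{-1/6}$. They add under unitary evolution, which proves (7).

### 3.3. Accuracy of the signal

The spectrum of $N_+$ is $\{0,\dots,N\}$, so each signal is a trigonometric polynomial in $\phi$ of degree at most $N$. Bernstein's inequality states that any such polynomial $P$ obeys

$$
\sup|P'|\le N\sup|P|. \tag{11}
$$

We apply it to the difference of two signals. An error in the final state that vanishes uniformly in $\phi$ then changes both $S$ and $N^{-1}dS/d\phi$ by $o(1)$. We may therefore estimate (2) within the two-arm model.

In that model the overall centre of mass $X=\sum_j\xi_j/N$ separates from the other variables and does not affect the signal. We omit it from now on.

## 4. Many-body soliton states

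### 4.1. A soliton in the trap

The untrapped bound state of $n$ atoms and its energy are [19]

$$
\psi_n^c=\sqrt{A_n^c}\,\exp\Big(-\frac c2\sum_{i<j}|\xi_i-\xi_j|\Big),\quad
A_n^c=\frac{c^{n-1}n!}{n^2},\quad E_n=-\frac{c^2n(n^2-1)}{24}. \tag{12}
$$

The state is normalized at a fixed centre of mass $\bar\xi$. We use two further known facts. The rest of the internal spectrum lies at least $c^2n(n-1)/8$ above $E_n$ [20, 21]. As $n\to\infty$, the distribution of $cn(\xi_1-\bar\xi)$ tends to the logistic density $\frac14\mathrm{sech}^2(x/2)$ [20, 22].

Let $y_1,\dots,y_{n-1}$ be the gaps between neighbouring atoms. Since $\sum_{i<j}|\xi_i-\xi_j|=\sum_kk(n-k)y_k$, the distribution $|\psi_n^c|^2$ is described by

$$
y_k=\frac{e_k}{c\,k(n-k)}, \tag{13}
$$

where the $e_k$ are independent exponential variables of mean one. The order of the atoms is uniformly random and independent of the gaps. In particular, the mean distance between two atoms is $\mathbb E|\xi_1-\xi_2|=2/(cn)$.

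In these variables the internal trap energy is

$$
V_n=\frac12\sum_j(\xi_j-\bar\xi)^2=\frac1{2nc^2}\sum_{k,l}M_{kl}e_ke_l,\qquad
M_{kl}=\frac1{[n-\min(k,l)]\max(k,l)}.
$$

Induction on $n$ gives $\sum_{k\le l}M_{kl}=\sum_{k<n}k^{-2}$. The mean of $V_n$, which is the first-order trap shift studied in [23], is thus

$$
\epsilon_n=\frac1{nc^2}\sum_{k=1}^{n-1}\frac1{k^2}. \tag{14}
$$

The $k$th row sum of $M$ is at most $(C/n)[1+\ln(n/k)+\ln(n/(n-k))]$, so the squares of the row sums add up to at most $C/n$. The entries of $M$ are positive, so their squares obey the same bound. Expanding each $e_k$ about its mean then gives $\Delta V_n\le C/(c^2n^{3/2})$.

By Duhamel's formula, half a trap period multiplies $\psi_n^c$ by $e^{-i\pi(E_n+\epsilon_n)}$, with a norm error of at most $\pi\Delta V_n$. For $c=2c_0$ and $n\simeq N/2$ this error is $O(\sqrt N/U^2)$, which vanishes by (3).

We may also replace the initial trapped ground state by $\psi_N^{c_0}$. By the variational principle its untrapped energy is at most $E_N+\epsilon_N$. Its weight outside $\psi_N^{c_0}$ is therefore at most $\epsilon_N$ divided by the gap, which is $O(N/U^4)$.

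### 4.2. Splitting into a soliton pair

Consider the sector with $n=N/2+d$ atoms in the arm $+$ and $m=N-n$ in the arm $-$. We represent its states by functions whose first $n$ arguments belong to the arm $+$. Let $R=\bar\xi_+-\bar\xi_-$ be the difference of the two centres of mass. We define the soliton pair state $|d\rangle$ by the normalized function

$$
\Xi_n=\psi_n^{2c_0}\,\psi_m^{2c_0}\,\frac{e^{-R^2/2w^2}}{(\pi w^2)^{1/4}},\qquad
w=\frac{4\sqrt a}{c_0N^{3/2}}. \tag{15}
$$

With $\lambda_j=1/[j(j+1)]$ for $j\ge1$, the constants that we need are

$$
a=\sum_{j\ \rm odd}\frac{(2j+1)\lambda_j^2}{1-\lambda_j},\quad
b=\sum_{j\ \rm even}\frac{(2j+1)\lambda_j^2}{1-\lambda_j},\quad
K=\prod_j(1-\lambda_j)=-\frac1\pi\cos\frac{\pi\sqrt5}2. \tag{16}
$$

Imprints commute with (6), so we can move $Z(\pi/2)$ to the start of the first leg. The split state is then

$$
\Psi_0=\psi_N^{c_0}\otimes\left[\frac{|+\rangle+|-\rangle}{\sqrt2}\right]^{\otimes N}. \tag{17}
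$$

Its amplitudes are $\eta_d=\langle d|\Psi_0\rangle=\sqrt{P_n}\,o_n$, where $P_n=2^{-N}\binom Nn$ and $o_n=\langle\Xi_n|\psi_N^{c_0}\rangle$. We calculate the limit of $o_n$ when $2d/\sqrt N\to z$.

Because the wavefunctions are positive, $o_n$ is an average over the distribution $|\psi_N^{c_0}|^2$:

$$
o_n=\mathbb E\,\frac{\Xi_n}{\psi_N^{c_0}}=\sqrt{\rho_n}\;\mathbb E\,e^{Y-R^2/2w^2},\qquad
Y=-\frac{c_0}2\sum_{i<j}\sigma_i\sigma_j|\xi_i-\xi_j|. \tag{18}
$$

From (12) and Stirling's formula,

$$
\rho_n=\frac{N^2}{4\sqrt\pi\,w\,c_0P_nn^2m^2}\to\frac{e^{z^2/2}}{\sqrt{2a}}.
$$

Let $s_k$ be the sum of the labels $\sigma$ of the $k$ leftmost atoms, and let $W_k=s_k-2dk/N$. The $k$th gap enters the sum in $Y$ with the weight $s_k(2d-s_k)$. Equation (13) therefore gives

$$
\begin{aligned}
Y&=\frac12\sum_ke_k\left[\frac{W_k^2}{k(N-k)}-\frac{2d\,(N-2k)W_k}{Nk(N-k)}-\frac{4d^2}{N^2}\right],\\
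R&=-\frac N{2nmc_0}\sum_k\frac{e_kW_k}{k(N-k)}.
\end{aligned} \tag{19}
$$

The labels occur in a uniformly random order. By the invariance principle for sampling without replacement, $W_{\lfloor Nu\rfloor}/\sqrt N$ converges weakly to a standard Brownian bridge $W(u)$ on $[0,1]$ [24].

For $\delta N<k<(1-\delta)N$, with $\delta>0$ fixed, the coefficients of $e_k$ in $Y$ and $R/w$ are of order $1/N$ in probability. In this range we may replace $e_k$ by one and the sums by integrals. Since $\mathbb EW_k^2\le k(N-k)/(N-1)$, the remaining terms have mean absolute value $O(\sqrt\delta)$, uniformly in $N$. Letting $\delta\to0$ gives the joint limits in distribution

$$
Y\to\frac12\int_0^1\frac{W^2-z(1-2u)W}{u(1-u)}\,du-\frac{z^2}2,\qquad
\frac Rw\to-\frac1{2\sqrt a}\int_0^1\frac{W\,du}{u(1-u)}.
$$

The quadratic term is the Anderson–Darling statistic, which is diagonalized by Legendre polynomials [25]. Let $L_j$ be these polynomials, orthonormal on $[0,1]$. Then $W=u(1-u)\sum_j\lambda_j\zeta_jL_j'(u)$, with independent standard normal variables $\zeta_j$. Using $L_j(1)=(-1)^jL_j(0)=\sqrt{2j+1}$, the limits become

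$$
\begin{aligned}
Y&\to\frac12\sum_j\lambda_j\zeta_j^2+z\sum_{j\ \rm even}\sqrt{2j+1}\,\lambda_j\zeta_j-\frac{z^2}2,\\
\frac Rw&\to-\frac1{\sqrt a}\sum_{j\ \rm odd}\sqrt{2j+1}\,\lambda_j\zeta_j.
\end{aligned} \tag{20}
$$

The ratio $\Xi_n/\psi_N^{c_0}$ has second moment one, because $\Xi_n$ is normalized. It is thus uniformly integrable, and we may pass to the limit in (18).

For the limiting variables, Gaussian integration gives $\mathbb Ee^Y=K^{-1/2}e^{-(1-b)z^2/2}$. With the weight $e^Y$, each odd $\zeta_j$ has mean zero and variance $1/(1-\lambda_j)$. The variable $R/w$ is then standard normal, and $e^{-R^2/2w^2}$ averages to $1/\sqrt2$. Hence

$$
o_n^2\to\frac{e^{-(1/2-b)z^2}}{K\sqrt{8a}}. \tag{21}
$$

This holds along every sequence with $2d/\sqrt N\to z$, and so uniformly for bounded $z$. The tails are controlled by $o_n\le1$.

It follows that the vector $\eta=\sum_d\eta_d|d\rangle$ differs by $o(1)$ in norm from a Gaussian in $d$ whose width is of order $\sqrt N$. Averaging (21) over the standard normal distribution of $z$ gives its weight:

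$$
\|\eta\|^2\to f=\frac1{4K\sqrt{a(1-b)}}. \tag{22}
$$

The values $K\simeq0.29668$, $a\simeq1.5774$ and $b\simeq0.2068$ give $f\simeq0.7533$.

To verify $f>3/4$, note that the summand in (16) decreases with $j$. Its sum over all $j\ge12$ lies between $1/144$ and $1/143$, by comparison with telescoping series. Adding the terms $j\le11$ gives $a<1.578$ and $b>0.206$. Together with $K<0.297$, these give $1/f<1.33$.

### 4.3. Transfer of an atom between the solitons

We next show that moving one atom between the arms creates no excitations at large $N$. Uniformly for bounded $d/\sqrt N$,

$$
\left\|\frac2NJ_\pm|d\rangle-|d\pm1\rangle\right\|\to0. \tag{23}
$$

We have $\|J_\pm\|\le(N+1)/2$ and $\langle d+1|J_+|d\rangle=\sqrt{(n+1)m}\,\langle\Xi_{n+1}|\Xi_n\rangle$. It is therefore enough to prove that the last overlap tends to one.

We now average over $\Xi_n^2$, with $c=2c_0$. Let $R'$ be the relative coordinate after atom $n+1$ is transferred. Jensen's inequality gives

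$$
\begin{aligned}
\ln\langle\Xi_{n+1}|\Xi_n\rangle\ge{}&\frac12\ln\frac{A_{n+1}^cA_{m-1}^c}{A_n^cA_m^c}
+\frac{c(m-1)}2\mathbb E|\xi_{n+1}-\xi_N|\\
&-\frac{cn}2\mathbb E|\xi_1-\xi_{n+1}|-\frac{\mathbb E(R'^2-R^2)}{2w^2}.
\end{aligned}
$$

The first term tends to zero by (12), and the second equals $(m-1)/m$.

In the third term, $cn(\xi_1-\xi_{n+1})$ tends to the difference of two independent logistic variables, because $cnw\to0$. Its second moment is bounded by (14), so its mean modulus converges. The logistic distribution function $\Phi$ satisfies $\Phi'=\Phi(1-\Phi)$, and the limit is $2\int\Phi(1-\Phi)\,dx=2$. The third term thus tends to $-1$.

Finally,

$$
R'-R=\frac{\xi_{n+1}-\bar\xi_+}{n+1}+\frac{\xi_{n+1}-\bar\xi_-}{m-1}
$$

has a root mean square of order $w/\sqrt N$, so the fourth term vanishes. The four limits add to zero, which proves (23).

## 5. Quantum dynamics

Let $T$ be the evolution under (6) for one leg at $c=2c_0$. The coordinate $R$ is a harmonic oscillator of unit frequency in every sector. Half a period reflects it, and restores the even Gaussian in (15) up to a common phase. The binding energy is exactly quadratic in $d$:

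$$
\pi(E_n+E_m)={\rm const}-\alpha d^2,\qquad \alpha=\frac{\pi U^2}{2N}.
$$

By Sec. 4.1, $T$ multiplies $|d\rangle$ by $e^{i\alpha d^2-i\pi(\epsilon_n+\epsilon_m)}$, up to a common phase and an error $o(1)$. By (14), $\epsilon_n+\epsilon_m$ changes by only $O(U^{-2})$ when $d$ changes by one. In terms of the shift $\Lambda|d\rangle=|d+1\rangle$, we therefore have

$$
\frac2NJ_\pm\simeq\Lambda^{\pm1},\qquad T^\dagger\Lambda T\simeq\Lambda\,e^{-i\alpha(2d+1)}. \tag{24}
$$

The errors from different sectors are orthogonal. These relations therefore hold, with a norm error $o(1)$, on any bounded sequence of superpositions of the $|d\rangle$ whose weight at $|d|>\kappa\sqrt N$ vanishes uniformly as $\kappa\to\infty$. This class contains $\eta$. Up to $o(1)$, it is preserved by $T^{\pm1}$, $Z(\beta)$ and $2J_\pm/N$.

Let $\mathcal O$ be a Hermitian operator given by a series of products of these operators, converging in norm uniformly in $N$. Then $\mathcal O\eta$ lies within $o(1)$ of the span of the $|d\rangle$. The remainder $\eta^\perp=\Psi_0-\eta$ is orthogonal to this span, so

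$$
\langle\Psi_0|\mathcal O|\Psi_0\rangle=\langle\eta|\mathcal O|\eta\rangle+\langle\eta^\perp|\mathcal O|\eta^\perp\rangle+o(1). \tag{25}
$$

We will need nothing further about $\eta^\perp$ except its limiting weight $1-f$.

### 5.1. Fragmentation and relative atom number fluctuations

During the first leg the variance of $J_z$ is $N/4$. A phase imprinted there cannot be measured with an uncertainty below $1/\sqrt N$ [6]. Within the two-arm model, at least three collisions are therefore needed to do better.

The second collision converts phase fluctuations into number fluctuations, because $B^\dagger J_zB=J_y$. The mean square of $(N_+-N_-)/N$ in the second leg of scheme A is

$$
\mu=\langle\Psi_0|T^\dagger(2J_y/N)^2T|\Psi_0\rangle.
$$

The contribution of $\eta^\perp$ in (25) is non-negative. Using (24) and $\Lambda\eta=\eta+o(1)$, we find

$$
\mu\ge\frac f2-\frac12\,{\rm Re}\sum_d\eta_d^2\,e^{-4i\alpha(d+1)}-o(1).
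$$

We may replace $\eta_d^2$ by its Gaussian approximation, whose total variation in $d$ is $O(N^{-1/2})$. For $U^2\le N/2$, summation by parts bounds the sum by $C/(\sqrt N\sin2\alpha)\le C\sqrt N/U^2$, which vanishes. The soliton pair has then lost its relative phase and is fragmented.

For $U^2=N$ and odd $N$, we have $\alpha=\pi/2$ and half-integer $d$, so every exponential equals $-1$. Altogether,

$$
\liminf\mu\ge\begin{cases}f/2,&U^2\le N/2,\\ f,&U^2=N,\ N\text{ odd}.\end{cases} \tag{26}
$$

Large number fluctuations after the second collision were proposed in [4] as a signature of fragmentation. A third collision turns them into phase sensitivity.

### 5.2. Three-collision interferometer

Let $\Sigma=\prod_j\sigma_x^{(j)}$ be the exchange of the two arms. It commutes with $B$ and with the full multimode Hamiltonian (6), reverses $J_z$, and leaves $\Psi_0$ unchanged.

The final state of scheme A is $BZ(\pi/2)TZ(\phi)BT\Psi_0$. The operator $BZ(\pi/2)$ converts the measurement of $(-1)^{N_-}$ into a measurement of $\Sigma$. The evolution during the second leg commutes with $\Sigma$ and drops out, however strongly it excites the clouds. We obtain

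$$
S=\langle BT\Psi_0|Z(\phi)^\dagger\,\Sigma\,Z(\phi)|BT\Psi_0\rangle=\langle\cos\theta y\rangle,
$$

where $\theta=N\phi$, and $y=2J_y/N\in[-1,1]$ is averaged in the state $T\Psi_0$. Since $\langle y^2\rangle=\mu$, for $0<\theta<\pi$ we have

$$
1-S^2\le2(1-S)\le\theta^2\mu,\qquad
\left|\frac{dS}{d\theta}\right|=\langle y\sin\theta y\rangle\ge\mu\sin\theta.
$$

The last step uses the concavity of the sine on $[0,\pi]$. Equation (2) now gives $N\Delta\phi\le\theta/(\sqrt\mu\,\sin\theta)$. By (26) the slope stays away from zero, so Sec. 3.3 carries this bound over to the Hamiltonian (1). This proves (4).

The first case of (4) needs no fine tuning of the nonlinearity and holds for both even and odd $N$. The detector must, however, resolve single atoms.

### 5.3. Four-collision interferometer

Scheme B avoids that requirement. Its second leg has no interactions, so the trap simply reflects all the coordinates $\xi_j$. This reflection commutes with every other operation and can be omitted.

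We write $\tilde T=TZ(\gamma)$ and use $BZ(\pi+\phi)B=Z(\pi)e^{-i\phi J_y}$. The final state is then $BZ(\pi/2)\tilde Te^{-i\phi J_y}\tilde T\Psi_0$, and the signal is

$$
S=\langle\Psi_0|e^{i\theta G/2}\,O\,e^{-i\theta G/2}|\Psi_0\rangle,\quad
G=\tilde T^\dagger\frac{2J_y}N\tilde T,\quad O=\tilde T^{\dagger2}\frac{2J_x}N\tilde T^2.
$$

Both $G$ and $O$ have norm one. Hence $dS/d\theta$ is the expectation value of

$$
\mathcal O=\frac i2\,e^{i\theta G/2}[G,O]\,e^{-i\theta G/2},\qquad \|\mathcal O\|\le1. \tag{27}
$$

For $\alpha=\pi/2$, equation (24) gives $\tilde T^\dagger\Lambda\tilde T\simeq\Lambda Q$, where $Q=e^{i\gamma-i\pi(d+1/2)}$. With our choice of $\gamma$, the operator $Q$ takes the alternating values $\pm1$. Thus $Q^2=1$ and $Q\Lambda=-\Lambda Q$, and

$$
G\simeq\frac{\Lambda Q-Q\Lambda^{-1}}{2i},\qquad O\simeq\frac{\Lambda+\Lambda^{-1}}2.
$$

Since $\Lambda\eta=\eta+o(1)$, the following hold up to $o(1)$:

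$$
G\eta=iQ\eta,\quad GQ\eta=-i\eta,\quad O\eta=\eta,\quad OQ\eta=-Q\eta,\quad\langle\eta|Q\eta\rangle=0.
$$

The soliton pair component is therefore a two-level system rotated through the angle $\theta$, and $\langle\eta|\mathcal O|\eta\rangle\to-f\sin\theta$. By (27), the contribution of $\eta^\perp$ has modulus at most $1-f+o(1)$. Equation (25) gives

$$
\liminf\left|\frac{dS}{d\theta}\right|\ge f\sin\theta-(1-f). \tag{28}
$$

At $\theta=\pi/2$ the right-hand side is $2f-1>1/2$. Together with (2) and Sec. 3.3, this proves (5).

We have used only the trivial bound $N$ on the standard deviation of $N_+-N_-$. Independent detection noise of standard deviation $\sigma_{\rm det}$ therefore multiplies (5) by at most $(1+\sigma_{\rm det}^2/N^2)^{1/2}$.

The scheme also tolerates a finite fraction of failed runs. Suppose that, with a probability $\varepsilon$ independent of $\phi$, a run is spoiled by an excited initial state or by atom loss. The signal of the spoiled runs still obeys (11). The limiting slope is then at least $2(1-\varepsilon)f-1$, and Heisenberg scaling persists for any fixed $\varepsilon\le1/3$.

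## 6. Concluding remarks

We have shown that a soliton that breaks up on a barrier can measure a phase to within a factor of two of the Heisenberg limit, using the relative atom number as the signal. Parity detection lowers the factor to $1.16$. The entanglement comes from the phase diffusion that limits the two-collision interferometer. Excitations are created with a finite probability, but they decouple from the soliton pair and affect only the constants in our bounds.

The results are asymptotic and concern a one-dimensional gas with a point barrier. They make no prediction at the moderate speeds simulated in [4]. The condition $v\gg N^6$ is only sufficient: it comes from approximating the entire $N$-atom wavefunction in norm, and it lies far beyond experimental speeds. Finding the lowest speed that allows Heisenberg scaling remains open.

The speed enters only in Sec. 3. A trapped two-component gas with equal intraspecies couplings and no interspecies interaction, driven by instantaneous pulses, realizes (6) directly. For that system (4) and (5) hold with no condition on the speed.
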